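\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{slashed}
\newcommand{\sla}{\slashed}
\newcommand{\tr}{{\rm tr}}
\begin{document}

\title{End-Point Logarithms and the Strong Phase of Annihilation
in $B$ Meson Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the double logarithms in the factorizable scalar penguin
annihilation amplitudes to all orders, with full color dependence,
treating the final-state mesons as nonrelativistic bound states. The
consistency of collinear factorization leads to a recursion, which fixes
the whole series from its first two terms. The same formula applies to
$e^+e^-\to J/\psi\,\eta_c$, where it reproduces the known two-loop leading
logarithm and predicts the higher ones. The strong phase of annihilation
is not power suppressed. With $L=\ln(m_B^2/m^2)$, it grows like
$\alpha_sL$, and crosses over to about $-2\pi/L$ for $\alpha_sL^2\gg1$.
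\end{abstract}

\maketitle

\section{Introduction}

Exclusive $B$ meson decays contain two kinds of double logarithms. Sudakov
logarithms come from soft gluons, and exponentiate. End-point logarithms
come from a soft spectator quark. They are the perturbative trace of a
divergent convolution in collinear factorization, and do not exponentiate.
Both kinds enter the factorizable scalar penguin annihilation amplitude,
\begin{eqnarray}
A_{\rm ann}(B\to M_1M_2)&\propto& a_6f_B\frac{m_B^2}{m_b}F(m_B^2)\;,
\nonumber\\
F(q^2)&=&\langle M_1M_2|\bar s\,\Gamma q|0\rangle\;.\label{ann}
\end{eqnarray}
Here $a_6$ is the Wilson coefficient, $\Gamma=1$ for two pseudoscalar
mesons ($PP$), and $\Gamma=\gamma_5$ for a pseudoscalar and a longitudinal
vector meson ($PV_L$). ``Factorizable'' means that no gluon connects the
$B$ meson to the final state. The strong phase of Eq.~(\ref{ann}) is thus
the phase of a time-like form factor.

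Li \cite{Li07} pointed out that the factorization approaches disagree on
this phase. It is a free parameter in QCD-improved factorization (QCDF)
\cite{BBNS}. It vanishes at leading order (LO) in soft-collinear effective
theory with zero-bin subtraction (SCET$_{\not 0}$) \cite{MS,ALRS}, and is
nearly maximal in perturbative QCD (PQCD) \cite{KLS}. He argued from the
$B^\pm\to K^\pm\pi^0$ and $K^\pm\rho^0$ CP asymmetries in favor of an
imaginary amplitude, and noted that the logarithms left by the zero-bin
subtraction had not been dealt with. A phase of relative order
$\Lambda/m_b$ was then proposed to reconcile the approaches \cite{CLM},
and hard-collinear gluon exchange was included in pure annihilation modes
\cite{LSWW}. None of these works sums the soft-quark logarithms.

The problem is well posed if the mesons are nonrelativistic bound states,
because the quark mass $m$ then cuts off the end point \cite{BF05}. In
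this setting Bell {\it et al.} summed the double logarithms of the
heavy-to-light $B_c\to\eta_c$ form factor \cite{B1}, checked them at three
loops \cite{B2}, and recently obtained them in closed form from evolution
equations \cite{B3}. For two energetic mesons we know only of fixed-order
results. The best studied case is $e^+e^-\to J/\psi\,\eta_c$, which
involves $\Gamma=\gamma_\perp$ and a transverse vector meson ($PV_T$). Its
double logarithms are known at one loop \cite{JWY,BCL} and at two loops
\cite{LHS,Chen}, and their resummation was left open in \cite{BCL,Chen}.

Below we carry out the resummation for $PP$, $PV_L$, and $PV_T$, with
arbitrary quark mass ratios and number of colors $N_c$. The new step is
the recursion in Eq.~(\ref{rec}), the result is Eq.~(\ref{main}), and the
strong phase follows in Eq.~(\ref{phase}). We work in the
double-logarithmic approximation, which keeps the terms $(\alpha_sL^2)^n$
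at fixed coupling.

\section{Soft Quarks vs. Soft Gluons}

Consider the space-like transition $M_1(P_1)\to M_2(P_2)$, where $M_1$ is
a pseudoscalar. The three quark flavors are taken to be distinct. The
spectator anti-quark has the mass $m$ and carries the momenta $x_1P_1$ and
$x_2P_2$, with $x_i=O(1)$ and $\bar x_i=1-x_i$. The meson masses are
$m_i=m/x_i$, and the active quark masses are $m_i'=m_i-m$. We write
$P_i=n_i+O(m^2)$ with light-like $n_i$, use the units
$2n_1\cdot n_2=Q^2=1$, and define
\begin{eqnarray}
&&L=\ln\frac{Q^2}{m^2}\;,\quad a_s=\frac{\alpha_sC_F}{2\pi}\;,\quad
z=a_sL^2\;,\nonumber\\
&&\kappa=1-\frac{C_A}{2C_F}=-\frac{1}{N_c^2-1}\;.
\end{eqnarray}
Chirality requires one power of mass in all three channels, so we expand
to first order in the masses.

\subsection{Leading order}

The spin projectors of the two mesons are $\Lambda_1\gamma_5$ and
$\gamma_5\Lambda_2$, with $\Lambda_1=\sla n_1+m_1$ and
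\begin{eqnarray}
\Lambda_2=\left\{\begin{array}{ll}
\sla n_2+m_2\;,&P\;,\\
\sla n_2-m_2[\sla n_2,\sla n_1]\;,&V_L\;,\\
\Sigma(\sla n_2+m_2)\;,\quad\Sigma=\gamma_5\sla\epsilon^*\;,&V_T\;.
\end{array}\right.
\end{eqnarray}
For $V_L$ we started from $\sla\epsilon_L(\sla P_2+m_2)=\sla n_2+
m_2[\sla n_2,\sla n_1]$, moved one $\gamma_5$ along the outgoing quark to
the current, and dropped an overall sign. This channel is therefore
evaluated with $\Gamma=1$ and $m_2'\to-m_2'$. The two explicit
$\gamma_5$'s cancel across the spectator line. We denote by $\tau$ the
value of $\tr[\Lambda_2\Gamma\sla n_1]$ at zero mass.

With $l_1=n_1-x_2n_2$ and $l_2=n_2-x_1n_1$, the two one-gluon diagrams
give
\begin{eqnarray}
F^{(0)}&=&\frac{g^2C_F}{x_1x_2}\left(\frac{t_1}{x_2}+\frac{t_2}{x_1}
\right)\;,\label{lo}\\
t_1&=&\tr[\Lambda_2\Gamma(\sla l_1+m_1')\gamma^\mu\Lambda_1\gamma_\mu]\;,
\nonumber\\
t_2&=&\tr[\gamma_\mu\Lambda_2\gamma^\mu(\sla l_2+m_2')\Gamma\Lambda_1]\;,
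\nonumber
\end{eqnarray}
apart from the decay constants and a numerical factor. The traces are
$t_i=(2m_i+4m)\tau$ for $PP$, and $t_i=2m_i\tau$ for $PV_L$ and $PV_T$. We
write $F^{(0)}=F_0W_0$ with $F_0=2m\tau g^2C_F$. The coefficients $W_n$,
here and below, are quoted in the form $w_n=x_1^2x_2^2W_n$:
\begin{eqnarray}
w_0^{PP}=2(1+x_1+x_2)\;,\quad w_0^{PV_L}=w_0^{PV_T}=2\;.\label{w0}
\end{eqnarray}

\subsection{One soft quark}

At one loop the soft-gluon double logarithms cancel, since the mesons are
color singlets \cite{BCL}. The remaining one arises when the spectator is
soft and on shell, with $k=\alpha n_1+\beta n_2+k_T$ and
$k_T^2=\alpha\beta-m^2$. Cutting its propagator \cite{GGLF,KY} amounts to
\begin{eqnarray}
\int\frac{d^4k}{(2\pi)^4}\frac{-i}{m^2-k^2}\to
\int_0^1\frac{d\alpha\,d\beta}{16\pi^2}\,\theta(\alpha\beta-m^2)\;.
\end{eqnarray}
The spectator emits a gluon $A$ of momentum $x_1P_1-k$ and a gluon $B$ of
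momentum $k-x_2P_2$. Their virtualities $x_1\beta$ and $x_2\alpha$ supply
the logarithmic measure, and in Feynman gauge
\begin{eqnarray}
F^{(1)}&=&F_0W_1\,a_s\int\frac{d\alpha\,d\beta}{\alpha\beta}
\theta(\alpha\beta-m^2)=F_0W_1\frac z2\;,\nonumber\\
W_1&=&\frac{\sum T}{4m\tau x_1x_2}\;,\nonumber\\
T&=&\tr[\Lambda_2A^{\mu\nu}\Lambda_1\gamma_\mu(\sla k+m)\gamma_\nu]\;.
\label{nlo}
\end{eqnarray}
Here $A^{\mu\nu}$ is the active quark line, built from the propagators
$(\sla l+m')/(m'^2-l^2)$. We need the part of $T$ that is independent of
$\alpha$ and $\beta$ after the azimuthal average. The sum runs over
diagrams, weighted by their color factors in units of $C_F^2$. If $A$ or
$B$ is reabsorbed by the spectator, one of the two small denominators is
missing, and no double logarithm appears.

We label a diagram by the order in which the active quark meets $A$, $B$,
and $\Gamma$. The three ladder diagrams have unit weight. They contain
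\begin{eqnarray}
J_1&=&(\sla n_1-\sla k+m_1')\gamma^\mu\Lambda_1\gamma_\mu/\beta\;,
\nonumber\\
J_2&=&\gamma_\nu\Lambda_2\gamma^\nu(\sla n_2-\sla k+m_2')/\alpha\;.
\end{eqnarray}
Using $\sla k(\sla k+m)=m(\sla k+m)$, $2k\cdot n_1=\beta$, and
$2k\cdot n_2=\alpha$, we obtain
\begin{eqnarray}
J_1(\sla k+m)&=&2(1+m_1\sla n_1/\beta)(\sla k+m)\;,\nonumber\\
(\sla k+m)J_2&=&2(\sla k+m)(1+\tilde m_2\sla n_2/\alpha)\;,\label{jet}
\end{eqnarray}
with $\tilde m_2=m_2$ for $P$ and $\tilde m_2=m_2-2m$ for $V_L$. For $V_T$
the second line is replaced by
$(2m_2/\alpha)[\sla k\Sigma\sla n_2+2\epsilon^*\!\cdot k\,\gamma_5\sla k]$,
whose last term is $O(\beta)$ after averaging and drops out. The massless
parts of these expressions vanish with $k$, so the masses in the other
factors can be neglected:
\begin{eqnarray}
T_{A\Gamma B}&=&\tr[\Gamma J_1(\sla k+m)J_2]\;,\nonumber\\
T_{\Gamma AB}&=&\tr[\gamma_\mu(\sla k+m)J_2\gamma^\mu\sla l_2\Gamma
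\sla n_1]/x_1\;,\nonumber\\
T_{AB\Gamma}&=&\tr[\Lambda_2\Gamma\sla l_1\gamma^\nu J_1(\sla k+m)
\gamma_\nu]/x_2\;.
\end{eqnarray}

The three crossed diagrams have the weight $\kappa$. They contain no
further small denominator, so we set $k=0$, and the mass comes from the
cut quark. With $r_1=\bar x_1n_1-x_2n_2$ and $r_2=\bar x_2n_2-x_1n_1$,
\begin{eqnarray}
A^{\mu\nu}_{B\Gamma A}&=&\gamma^\mu\sla r_2\Gamma\sla r_1\gamma^\nu/
(x_1\bar x_1x_2\bar x_2)\;,\nonumber\\
A^{\mu\nu}_{BA\Gamma}&=&\Gamma\sla l_1\gamma^\mu\sla r_1\gamma^\nu/
(\bar x_1x_2^2)\;,\nonumber\\
A^{\mu\nu}_{\Gamma BA}&=&\gamma^\mu\sla r_2\gamma^\nu\sla l_2\Gamma/
(x_1^2\bar x_2)\;.
\end{eqnarray}
We may also set $k=0$ in the three-gluon vertex,
\begin{eqnarray}
&&g^{\mu\nu}(x_1n_1+x_2n_2)^\rho+g^{\nu\rho}(x_1n_1-2x_2n_2)^\mu
\nonumber\\
&&\qquad-g^{\rho\mu}(2x_1n_1-x_2n_2)^\nu\;.
\end{eqnarray}
Its contraction with $\sla n_1\gamma_\mu\gamma_\nu\sla n_2$ equals
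$4[(x_1n_1+x_2n_2)-x_2n_2-x_1n_1]^\rho\sla n_1\sla n_2=0$, so the diagrams
with this vertex do not contribute.

\begin{table}[ht]
\caption{The one-loop traces $T/(4\tau)$.}
\begin{tabular}{|c|c|c|c|}\hline
Diagram&$PP$&$PV_L$&$PV_T$\\ \hline
$A\Gamma B$&$2m+m_1+m_2$&$m_1+m_2$&$m_2$\\
$\Gamma AB$&$(2m+m_2)/x_1$&$m_2/x_1$&$m_2/x_1$\\
$AB\Gamma$&$(2m+m_1)/x_2$&$(2m+m_1)/x_2$&$(2m+m_1)/x_2$\\ \hline
$B\Gamma A$&$m/(x_1x_2)$&$m/(x_1x_2)$&$m/(x_1x_2)$\\
$BA\Gamma$&0&0&0\\
$\Gamma BA$&0&0&$m/(x_1\bar x_2)$\\ \hline
\end{tabular}
\label{tab1}
\end{table}

The six traces are listed in Table~\ref{tab1}, and add up to
\begin{eqnarray}
w_1^{PP}&=&2+3x_1+3x_2+2x_1x_2+\kappa\;,\nonumber\\
w_1^{PV_L}&=&2+3x_1+x_2+\kappa\;,\nonumber\\
w_1^{PV_T}&=&2+3x_1+\kappa/\bar x_2\;.\label{w1}
\end{eqnarray}

\subsection{Many soft quarks and gluons}\label{rules}

At higher orders we adopt the two standard rules of the double-logarithmic
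approximation \cite{GGLF,KY}, in the form found for a spectator line in
\cite{B1}. They rest on power counting and color coherence, and are the
input to our derivation.

The first rule locates the soft quarks. Exchanging a second soft fermion
line between the two meson directions costs a power of $1/Q$, so all soft
quarks lie on the spectator line. The propagators between them are
eikonal, and each loop gives two logarithms, in the region
\begin{eqnarray}
&&1\gg\alpha_1\gg\cdots\gg\alpha_n\;,\quad
\beta_1\ll\cdots\ll\beta_n\ll1\;,\nonumber\\
&&\alpha_i\beta_i\gg m^2\;.\label{order}
\end{eqnarray}
We define $F_0W_n$ as the coefficient of
$\prod_i a_s\,d\alpha_id\beta_i/(\alpha_i\beta_i)$ in the sum of all
$n$-loop diagrams with these $n$ quarks cut.

The second rule adds the soft gluons. Consider a gluon with the
longitudinal components $(\alpha,\beta)$. If no quark satisfies both
$\alpha_i<\alpha$ and $\beta_i<\beta$, the gluon sees a color singlet in
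each direction and decouples. Otherwise it sees two jets that lack the
spectator, hence two color triplets, and has the weight
$-a_s\,d\alpha\,d\beta/(\alpha\beta)$. These gluons exponentiate. In the
variables $\xi=-\ln\alpha$ and $\eta=-\ln\beta$, they fill the union of
the rectangles $[0,\xi_i]\times[0,\eta_i]$, whose area is
\begin{eqnarray}
S_n=\sum_{i=1}^n\eta_i(\xi_i-\xi_{i-1})\;,\quad\xi_0=0\;.
\end{eqnarray}
The form factor is then
\begin{eqnarray}
F=F_0\sum_{n=0}^\infty W_nI_n\;,\quad
I_n=a_s^n\int\prod_{i=1}^nd\xi_id\eta_i\,e^{-a_sS_n}\;,\label{series}
\end{eqnarray}
with $I_0=1$. The integration region is $0<\xi_1<\cdots<\xi_n$,
$\eta_1>\cdots>\eta_n>0$, and $\xi_i+\eta_i<L$.

\section{All Orders from Collinear Factorization}

The $I_n$ are process independent, and the difficulty lies in the $W_n$. A
direct evaluation involves non-Abelian diagrams at subleading power, or
the evolution of two- and three-parton twist-3 distribution amplitudes
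with mass mixing. It was observed in \cite{B3} that such a series can be
assigned entirely to either meson. We go further, and require all ways of
sharing the loops between the two mesons to agree. This is similar in
spirit to the consistency relations of \cite{cons}, and it eliminates the
twist-3 quantities.

\subsection{Freedom in the $k_T$ ordering}

Equation~(\ref{order}) does not order the transverse momenta. We first
show that $W_n$ is the same for all their orderings. After the $n$ cuts a
diagram is a tree, and each line carries a linear combination of
$k_0=x_1P_1$, $k_1,\ldots,k_n$, and $k_{n+1}=x_2P_2$. Lines involving only
one of these vectors belong to self-energy insertions, which give no
double logarithm. For any other line, let $k_i$ and $k_j$ be the first and
last vectors present. Its virtuality is a multiple of $\alpha_i\beta_j$,
up to corrections that are small throughout Eq.~(\ref{order}). This
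includes the transverse terms, since for $i\le l<l'\le j$,
\begin{eqnarray}
\frac{|k_{lT}\cdot k_{l'T}|}{\alpha_i\beta_j}\le
\sqrt{\frac{\alpha_{l'}}{\alpha_l}\frac{\beta_l}{\beta_{l'}}}\ll1\;.
\end{eqnarray}
Hence, at first order in the masses and after the azimuthal averages, the
integrand has a single Laurent expansion in the $2n$ independent ratios
$\alpha_i/\alpha_{i-1}$ and $\beta_i/\beta_{i+1}$. With the logarithmic
measure taken out, $W_n$ is its constant term. A constant term can be
extracted one variable at a time, in any order.

Split $n=j+l$ with $j,l\ge0$. First take the constant term in
$\beta_i/\beta_{i+1}$ for $i\le j$, and in $\alpha_i/\alpha_{i-1}$ for
$i>j$. This is the leading collinear logarithm, in which $k_1,\ldots,k_j$
are collinear to $M_1$, the other $l$ quarks are collinear to $M_2$, and
the transverse momenta on each side increase strongly toward the hard
scattering. The cut diagrams factorize in this limit into LO hard kernels
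and matrix elements of collinear operators. The remaining constant terms
are the end-point logarithms of the two convolutions.

Terms odd in the transverse momenta of either side average to zero. By
dimensional analysis, the collinear logarithms then come from twist-2
matrix elements with no mass factor, and from twist-3 matrix elements with
one. Only one mass factor is available, so {\it at least one meson enters
at twist 2}. Moreover, each hard denominator is a product of a momentum
fraction from $M_1$ and one from $M_2$, so a kernel is a finite sum of
products. It follows that
\begin{eqnarray}
W_{j+l}=\sum_r\Big[h_r^{(j)}(x_1)K_r^{(l)}(x_2)
+\tilde K_r^{(j)}(x_1)\tilde h_r^{(l)}(x_2)\Big].\label{split}
\end{eqnarray}
Here $h_r$ and $\tilde h_r$ are the factors of the kernel that multiply a
twist-2 distribution amplitude. The superscript denotes the coefficient of
the convolution with that number of soft quarks, and $h^{(0)}=h$ because
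the LO distribution amplitude is a $\delta$-function. The rational
functions $K_r$ and $\tilde K_r$ collect the twist-3 amplitudes and the
explicit mass terms. We shall not need their form.

\subsection{The recursion}

The functions $h(x)$ are at most as singular as $1/x^2$. To see this,
regard the fractions $x$ and $\bar x$ of the twist-2 meson as independent.
The kernel falls like $1/Q^2$ and the twist-2 projector is linear in the
meson momentum, so the rest is homogeneous of degree $-2$ in $(x,\bar x)$.
The fraction $\bar x$ flows only through quark propagators, each of which
stays bounded as $\bar x\to\infty$. By homogeneity, $x^2h(x)$ is bounded
as $x\to0$.

Each collinear loop on the twist-2 side brings the evolution kernel of
\cite{ERBL}. For a spectator whose fraction drops from $x$ to $x'$, the
kernel per unit $\ln k_T^2$ is
\begin{eqnarray}
&&a_s\frac{x'}{x}\left(\sigma+\frac1{x-x'}\right)
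\;\stackrel{x'\ll x}{\longrightarrow}\;a_s\,x'\chi(x)\;,\nonumber\\
&&\chi(x)=\frac{1+\sigma x}{x^2}\;,
\end{eqnarray}
with $\sigma=1$ for $P$ and $V_L$, and $\sigma=0$ for $V_T$. The
singularity at $x'=x$ belongs to the soft gluons, which are already in
$I_n$. The integral $\int dx'\,x'h(x')$ is logarithmic only for the double
pole of $h$. Adding a soft quark therefore acts as
\begin{eqnarray}
h^{(j+1)}=\Pi h^{(j)}\;,\quad(\Pi h)(x)\equiv h_{-2}\,\chi(x)\;,
\label{pi}
\end{eqnarray}
where $h_{-2}$ is the coefficient of $x^{-2}$ in the Laurent expansion of
$h$. Note that $\Pi^2=\Pi$.

Let $\Pi_1$ and $\Pi_2$ act on $x_1$ and $x_2$ at fixed $m$, and let $E_1$
and $E_2$ raise $j$ and $l$ by one. These four operators commute. By
Eq.~(\ref{pi}), $E_1-\Pi_1$ annihilates the first term of
Eq.~(\ref{split}), and $E_2-\Pi_2$ the second. Their product annihilates
both. Since the left-hand side depends only on $j+l$, we arrive at
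\begin{eqnarray}
W_{n+2}=(\Pi_1+\Pi_2)W_{n+1}-\Pi_1\Pi_2W_n\;,\quad n\ge0\;.\label{rec}
\end{eqnarray}

We solve Eq.~(\ref{rec}) in the eigenspaces of $(\Pi_1,\Pi_2)$. The
$(0,0)$ component vanishes for $n\ge2$, the $(1,0)$ and $(0,1)$ components
are constant for $n\ge1$, and the $(1,1)$ component is linear in $n$. For
$n\ge2$ this gives
\begin{eqnarray}
W_n&=&(\Pi_1+\Pi_2-2\Pi_1\Pi_2)W_1\nonumber\\
&&+\Pi_1\Pi_2[W_0+n(W_1-W_0)]\;.
\end{eqnarray}
On $w_n$, the operator $\Pi_i$ sets $x_i=0$ and multiplies by
$1+\sigma x_i$. All three channels have $w_0(0,0)=2$ and
$w_1(0,0)=2+\kappa$. Therefore,
\begin{eqnarray}
w_n&=&u+n\kappa v\;,\quad n\ge2\;,\label{wn}\\
v&=&(1+x_1)(1+\sigma x_2)\;,\nonumber\\
u&=&(1+x_1)w_1(0,x_2)+(1+\sigma x_2)w_1(x_1,0)\nonumber\\
&&-2(1+\kappa)v\;,\nonumber
\end{eqnarray}
where $\sigma$ now refers to $M_2$. Inserting Eq.~(\ref{w1}), we find
\begin{eqnarray}
u^{PP}&=&2+(3-\kappa)(x_1+x_2)+(4-2\kappa)x_1x_2\;,\nonumber\\
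u^{PV_L}&=&2+(3-\kappa)x_1+(1-\kappa)(1+2x_1)x_2\;,\nonumber\\
u^{PV_T}&=&2+(3-\kappa)x_1+\kappa(1+x_1)x_2/\bar x_2\;.\label{u}
\end{eqnarray}

\subsection{Summation}

It remains to evaluate $G(t,z)=\sum_nt^nI_n$. We differentiate with
respect to the infrared cutoff, as in the method of Kirschner and Lipatov
\cite{KL}. The derivative puts one quark on the boundary, at
$(\xi,L-\xi)$. The quarks before and after it lie in triangles of sides
$\xi$ and $L-\xi$. The area $S_n$ splits into $\xi(L-\xi)$ plus the
corresponding areas in these two triangles. Regarding $G$ as a function of
$L$, we have
\begin{eqnarray}
\frac{\partial G}{\partial L}=ta_s\int_0^Ld\xi\,e^{-a_s\xi(L-\xi)}
G(\xi)G(L-\xi)\;.
\end{eqnarray}
For $Z=e^{z/2}G$ this reads $Z'=a_sLZ+ta_sZ*Z$, with $*$ the convolution
and $Z(0)=1$. Its solution is
\begin{eqnarray}
G(t,z)&=&e^{-z/2}\sum_{k=0}^\infty c_k\frac{z^k}{(2k)!}\;,\quad c_0=1\;,
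\nonumber\\
c_{k+1}&=&(2k+1)c_k+t\sum_{i=0}^kc_ic_{k-i}\;.\label{ck}
\end{eqnarray}
From $c_1=1+t$, $c_2=3+5t+2t^2$, and $c_3=15+32t+22t^2+5t^3$ we get,
through $O(z^3)$,
\begin{eqnarray}
I_1=\frac z2-\frac{z^2}{24}+\frac{z^3}{360}\;,\;\;
I_2=\frac{z^2}{12}-\frac{z^3}{90}\;,\;\; I_3=\frac{z^3}{144}\;.
\label{In}
\end{eqnarray}

A closed form follows from a result of Askey, Wimp, and Kerov \cite{AW}.
Let $D_{-t}$ be the parabolic cylinder function, and $t!$ the Euler gamma
function at $1+t$. For $t>-1$,
$[\sqrt{2\pi}\,t!\,|D_{-t}(i\omega)|^2]^{-1}$ is an even probability
density on the real line, whose Cauchy transform obeys
$C'(y)=tC^2-yC+1$. Expanding this equation in $1/y$ shows that the even
moments of the density satisfy Eq.~(\ref{ck}). Hence,
\begin{eqnarray}
G(t,z)=\frac{e^{-z/2}}{\sqrt{2\pi}\,t!}\int_{-\infty}^\infty
\frac{d\omega\,e^{\omega\sqrt z}}{|D_{-t}(i\omega)|^2}\;.\label{G}
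\end{eqnarray}
The case $t=1$ is the representation found in \cite{B3}. With
$\dot G\equiv\partial G/\partial t$, $\dot G(0,z)=I_1$ is the function
known from $H\to\gamma\gamma$ \cite{KY}. At large $\omega$ we have
$|D_{-t}(i\omega)|^2=e^{\omega^2/2}|\omega|^{-2t}[1+O(\omega^{-2})]$. For
large $z$ the integrand is then a Gaussian centered at $\omega=\sqrt z$,
and
\begin{eqnarray}
G(t,z)=\frac{z^t}{t!}\,[1+O(1/z)]\;.\label{Gas}
\end{eqnarray}

Combining Eqs.~(\ref{series}) and (\ref{wn}), we obtain the form factor to
all orders,
\begin{eqnarray}
R(z)\equiv\frac{F}{F^{(0)}}&=&1+\frac1{w_0}\Big\{u\,[G(1,z)-1]
+\kappa v\,\dot G(1,z)\nonumber\\
&&\quad+(w_1-u-\kappa v)\,\dot G(0,z)\Big\}\;,\label{main}
\end{eqnarray}
with the coefficients given in Eqs.~(\ref{w0}), (\ref{w1}), (\ref{wn}),
and (\ref{u}). It contains no subtraction scale and no free parameter.

\section{Results}

\subsection{The $e^+e^-\to J/\psi\,\eta_c$ Amplitude}

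This is the $PV_T$ channel at $x_1=x_2=1/2$, for which $w_0=2$,
$w_1=7/2+2\kappa$, and $w_n=7/2+\kappa+3n\kappa/2$ for $n\ge2$.
Equation~(\ref{In}) gives
\begin{eqnarray}
R=1+\frac{7+4\kappa}{8}z+\frac{7+12\kappa}{96}z^2
-\frac{7+\kappa}{2880}z^3+\cdots.
\end{eqnarray}
In terms of $y=\alpha_sL^2/\pi$, it reads
\begin{eqnarray}
R&=&1+\frac{7N_c^2-11}{32N_c}\,y
+\frac{(N_c^2-1)(7N_c^2-19)}{1536N_c^2}\,y^2\nonumber\\
&&-\frac{(N_c^2-1)^2(7N_c^2-8)}{184320N_c^3}\,y^3+\cdots\label{psi}\\
&=&1+\frac{13}{24}y+\frac{11}{432}y^2-\frac{11}{15552}y^3+\cdots\;,
\nonumber
\end{eqnarray}
where the last line is for $N_c=3$.

The complete two-loop amplitude has been computed in \cite{Chen}.
According to Eqs.~(7), (15), and (17) there, the coefficients of $1$,
$g^2L^2$, and $g^4L^4$ are, up to a common factor,
\begin{eqnarray}
\frac{512}{3}\;,\quad\frac{4(7N_c^2-11)}{3\pi^2N_c}\;,\quad
\frac{(N_c^2-1)(7N_c^2-19)}{144\pi^4N_c^2}\;.
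\end{eqnarray}
Their ratios agree with Eq.~(\ref{psi}) for every $N_c$. No two-loop
information on this process entered our derivation, so the agreement tests
the recursion together with the rules of Sec.~\ref{rules}. The terms from
three loops on are predictions. They refer to the flavor nonsinglet
diagrams, since we have not studied those in which, for example, the
$\eta_c$ is produced from two gluons. The comparison shows that the latter
add no leading logarithm through two loops.

\subsection{The Heavy-to-Light Limit}

A second test holds at all orders. For $x_2\to0$ the active quark in $M_2$
becomes heavy, and the soft-quark coefficients must be independent of its
spin. Indeed, all three channels reduce to
\begin{eqnarray}
w_n=2+(3-\kappa)x_1+n\kappa(1+x_1)\;,\quad n\ge1\;.\label{hl}
\end{eqnarray}
The heavy-to-light form factor of \cite{B1}, as stated in Eqs.~(2.2) and
(2.3) of \cite{B2}, is in our notation
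\begin{eqnarray}
F&\propto&e^{-z/2}[2(1+x_1)f_2+(1-\kappa)(1-f_1)-x_1]\;,\nonumber\\
f_1&=&1+{\cal K}f_1\;,\nonumber\\
f_2&=&1+{\cal K}[f_2+\kappa f_1/2+(1-\kappa)/2]\;,
\end{eqnarray}
where the integral operator ${\cal K}$ generates $I_n={\cal K}^n1$. The
prefactor comes from gluons emitted by the heavy quark beyond the momentum
range of the spectator, a region that is absent for $x_i=O(1)$. For
$n\ge1$, the coefficient of $I_n$ is 1 in $f_1$, and $[3+(n-1)\kappa]/2$
in $f_2$. The bracket therefore has exactly the coefficients in
Eq.~(\ref{hl}). The $n=0$ term differs, because a different current is
used in \cite{B1}. The mixing pattern that was verified at three loops in
\cite{B2} thus follows from Eq.~(\ref{rec}) and a one-loop calculation.

\subsection{The Strong Phase of Annihilation}

We return to Eq.~(\ref{ann}). At $n$ loops and leading power, the
space-like ratio $R$ is a real polynomial of degree $2n$ in $L$. The
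continuation $Q^2\to-m_B^2-i\epsilon$ replaces $L$ by $L-i\pi$, where now
$L=\ln(m_B^2/m^2)$. The highest imaginary term, of order
$\alpha_s^nL^{2n-1}$, then comes from the double logarithm alone, and is
unaffected by the terms we have neglected. For large $L$ at fixed $z$, and
away from zeros of $R$, the phase relative to the real LO amplitude is
\begin{eqnarray}
\delta=-\frac{2\pi}{L}\,p(z)+O(1/L^2)\;,\quad
p(z)=\frac{d\ln R}{d\ln z}\;.\label{phase}
\end{eqnarray}
Equations~(\ref{In}) and (\ref{Gas}) give the two limits,
\begin{eqnarray}
\delta&\simeq&-\frac{\alpha_sC_F}{2}\,\frac{w_1}{w_0}\,L\;,
\qquad z\ll1\;,\label{small}\\
\delta&\simeq&-\frac{2\pi}{L}\left[1+
\frac{\kappa v}{u+\kappa v(\ln z+\gamma_E-1)}\right],\;\; z\gg1\;.
\nonumber\\ \label{large}
\end{eqnarray}
The second term in the bracket is suppressed by $1/N_c^2$. For equal quark
masses and $N_c=3$, $\kappa v/u$ equals $-1/22$ for $PP$ and $-3/50$ for
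$PV_L$. The denominator vanishes only at $\ln z\approx22$ and 17, far
outside the reach of a fixed-coupling calculation.

We can now compare with the three approaches. The phase starts at one
loop, as stated in SCET$_{\not 0}$ \cite{ALRS}. However, it is enhanced by
$L$, is of order $\sqrt{\alpha_s}$ at $z\sim1$, and loses its suppression
by the coupling at large $z$. It is not a power correction either, unlike
the phase considered in \cite{CLM}. A phase free of both suppressions is
what PQCD advocates, but it falls like $1/L$, so the amplitude is not
imaginary in the limit we control. Finally, the leading end-point term of
this amplitude in QCDF is $X_A^2$, with $X_A$ the parameterized divergent
integral \cite{BBNS}. At large $N_c$, Eq.~(\ref{large}) is the phase that
this term takes for $X_A=\ln(m_B/m)-i\pi/2$.

For equal quark masses and $N_c=3$ the series are
\begin{eqnarray}
R^{PP}&=&1+\frac{43}{64}z+\frac{47}{768}z^2-\frac{241}{92160}z^3+\cdots,
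\nonumber\\
R^{PV_L}&=&1+\frac{31}{32}z+\frac{35}{384}z^2-\frac{193}{46080}z^3+\cdots.
\end{eqnarray}
These are the analogues of the $K\pi$ and $K\rho$ modes compared in
\cite{Li07}. Their phases have the same sign, and at small $z$ the $PV_L$
phase is larger by the factor $62/43$. For orientation, $m=0.5$ GeV and
$\alpha_s=0.3$ give $L\approx4.7$ and $z\approx1.4$. The series then yield
$p\approx0.56$ and $0.67$, or $\delta\approx-0.75$ and $-0.9$ radians.
These numbers indicate only an order of magnitude, since $\pi/L$ is not
small and light mesons are not nonrelativistic.

\section{Conclusion}

We have summed the double logarithms in three form factors of two
energetic nonrelativistic mesons. Two of them determine the factorizable
scalar penguin annihilation amplitudes, and the third describes
$e^+e^-\to J/\psi\,\eta_c$. The soft-quark coefficients obey a
second-order recursion, because at least one meson enters at twist 2, and
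because the loops may be shared between the mesons in any way. The
solution reproduces the two-loop $J/\psi\,\eta_c$ logarithm for every
$N_c$, and the heavy-to-light coefficients at every loop order. It fixes
the sign and the leading size of the annihilation phase, which is
suppressed only by a logarithm of the heavy quark mass.

The derivation relies on the usual identification of the
double-logarithmic regions, and is not an operator-level factorization
theorem. Single logarithms, the running coupling, and nonfactorizable
annihilation are not included. For pions and kaons the boundary
$k_T\sim m$ becomes nonperturbative. Hadronic input at this boundary is
needed before Eq.~(\ref{phase}) can be turned into a prediction for CP
asymmetries.

\end{document}
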